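\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\te}{\tilde e}
\newcommand{\tq}{\tilde q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Empirical Quantization of Every Order]{A High-Resolution Formula for\\ Optimal Empirical Quantization\\ of Every Order}
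\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best approximation of a probability measure on $\R^d$ by $n$ equally weighted points in the $p$-Wasserstein distance. For $p<d$, and under a moment condition, Quattrocchi bounded the rescaled error from both sides in terms of $\int\rho^{1-p/d}$, where $\rho$ is the density. We prove an exact asymptotic formula that applies to every $p\ge1$ and remains informative when this integral is infinite or zero. It requires that the blow-ups of the measure converge in law, together with a connectivity condition that is automatic for nonsingular measures when $p<d$.

The formula contains Quattrocchi's theorem, with matching constants. Beyond its range, we find the leading term of the error for Gaussian and other exponential-type measures with $p\ge d$, for densities that vanish at a boundary, for heavy tails, and for self-similar measures.
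\end{abstract}

\maketitle

\section{Introduction}

Let $p\ge1$ and let $\mu$ be a probability measure on $\R^d$ with finite $p^{\rm th}$ moment. Its \emph{optimal empirical quantization error} is
\[
\te_{p,n}(\mu):=\min_{y_1,\dots,y_n\in\R^d}W_p\Big(\mu,\frac1n\sum_{i=1}^n\delta_{y_i}\Big).
\]
Optimizing the weights as well gives the classical error $e_{p,n}(\mu)$, which is governed by Zador's theorem \cite{GL}. Let $q_{p,d}$ and $\tq_{p,d}$ be the infima over $n$ of $n^{1/d}e_{p,n}$ and $n^{1/d}\te_{p,n}$ for the uniform measure on $[0,1]^d$.

Write $\mu=\rho\dd x+\mu^s$, with $\mu^s$ singular. Suppose that $p<d$ and that $\mu$ has a finite moment of some order $\theta>p^*:=dp/(d-p)$. The main theorem of F.~Quattrocchi \cite[Theorem~1.1]{Q} states that
\begin{equation}\label{eq:Q}
\begin{split}
q_{p,d}^p\int_{\R^d\setminus\supp\mu^s}\rho^{1-\frac pd}&\le\liminf_{n\to\infty}n^{\frac pd}\te^p_{p,n}(\mu)\\
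&\le\limsup_{n\to\infty}n^{\frac pd}\te^p_{p,n}(\mu)\le\tq_{p,d}^p\int\rho^{1-\frac pd}.
\end{split}
\end{equation}
No formula of this shape can hold in general. The integral diverges for a Gaussian as soon as $p\ge d$. It may diverge when the tails are heavy or $\rho$ vanishes at a boundary, and it is zero for singular measures. We look for a formula that gives the leading term in these cases too.

\subsection{Main theorem}
The integral will be replaced by
\begin{equation}\label{eq:J}
J_n(\mu):=\int r_n^p\dd\mu,\qquad r_n(x)^p:=\min_{\sigma\le n\mu,\ \|\sigma\|=1}\int|x-y|^p\dd\sigma(y),
\end{equation}
where $\|\sigma\|$ is the mass of the nonnegative measure $\sigma$. The function $r_n$ is the \emph{distance to the measure} of \cite{CCM}. It is the size of the best cell centered at $x$, with all other cells ignored. Thus $J_n$ is an explicit integral.

\begin{definition}
The \emph{scenery} of $n\mu$ at $x$ is the pushforward of $n\mu$ by $y\mapsto(y-x)/r_n(x)$. Assume that $J_n>0$ for all $n$. Draw $x$ from $r_n^p\mu/J_n$, apply an independent uniform orthogonal map to the scenery at $x$, and let $P_n$ be the law of the result. We say that $\mu$ has \emph{tangent law} $P$ if $P_n\to P$ weakly on the space of Radon measures with the vague topology, and $P$-a.e.\ measure has no atoms and infinite mass.
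\end{definition}

The \emph{cost} of a finite graph $\Gamma$ with vertex set $\VV\subset\R^d$ is
\[
c_n(\Gamma):=\sum_{v\in\VV}r_n(v)^p+\sum_{\text{edges }vv'}|v-v'|^p.
\]

\begin{definition}\label{def:wc}
We call $\mu$ \emph{well connected} if for every $\epsilon>0$ there is $M\ge1$ such that, for all large $n$, some finite connected graph $\Gamma$ satisfies
\[
c_n(\Gamma)+n\int\big(\dist(x,\VV)-Mr_n(x)\big)_+^p\dd\mu(x)\le\epsilon\,nJ_n.
\]
\end{definition}

In words, a network of negligible cost passes within a bounded number of cells of most points. Both definitions depend on $p$.

\begin{theorem}\label{thm:main}
Let $p\ge1$, $d\ge1$, and let $\mu$ be a probability measure on $\R^d$ with finite $p^{\rm th}$ moment and tangent law $P$. Assume that either
\begin{enumerate}
\item[(a)] $\limsup_{n\to\infty}\log J_n/\log n>-1$, or
\item[(b)] $\mu$ is well connected.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
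\lim_{n\to\infty}\frac{\te^p_{p,n}(\mu)}{J_n(\mu)}=Q_p(P),
\end{equation}
where $Q_p(P)\in[2^{-p},\infty)$ depends on $\mu$ only through $P$.
\end{theorem}

Condition (a) holds whenever $p<d$ and $\mu$ is not purely singular, because then $\liminf n^{p/d}J_n>0$ by Fatou's lemma. Some such condition is needed. For $p>d$, the uniform measure on two distant cubes has the same tangent law as that on one cube, but the ratio in \eqref{eq:main} is unbounded by \cite[Example~4.4]{Q}.

\subsection{Asymptotic behavior for $p\ge d$}
The next two theorems are our main applications. We write $A_n\sim B_n$ if $A_n/B_n\to1$.

\begin{theorem}\label{thm:gauss}
Let $d\ge2$ and $\mu=Z^{-1}e^{-V}\dd x$, where $V$ is positive and locally Lipschitz on $\R^d\setminus\{0\}$, and positively homogeneous of degree $\beta>0$. Then
\[
n\,\te^p_{p,n}(\mu)\sim\begin{cases}
\tq_{d,d}^{\,d}\,|\{V\le\log n\}|&\text{if }p=d,\\[3pt]
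\displaystyle\kappa_{p,d}\int_{\{V=\log n\}}|\nabla V|^{d-1-p}\dd\HH^{d-1}&\text{if }p>d,
\end{cases}
\]
where $\kappa_{p,d}\in(0,\infty)$ depends on neither $V$ nor $\beta$.
\end{theorem}

Let $\omega_d$ be the volume of the unit ball. For the standard Gaussian measure $\gamma_d$ and $p>d$, we obtain
\[
\te^d_{d,n}(\gamma_d)\sim\tq_{d,d}^{\,d}\,\omega_d\frac{(2\log n)^{d/2}}n,\qquad
\te^p_{p,n}(\gamma_d)\sim\kappa_{p,d}\,d\omega_d\frac{(2\log n)^{d-1-p/2}}n.
\]
In the plane, $\tq_{2,2}^2$ is the hexagonal constant $5/(18\sqrt3)$ by \cite[Theorem~1.3]{Q}. Hence $\te^2_{2,n}(\gamma_2)\sim\frac{5\pi}{9\sqrt3}\frac{\log n}n$.

\begin{theorem}\label{thm:boundary}
Let $d\ge2$ and let $\Omega$ be a bounded connected open set with $C^2$ boundary. Let $\mu$ have density $\rho=a\dist(\cdot,\partial\Omega)^\alpha$ on $\Omega$ and zero outside, where $\alpha>0$ and $a$ is positive and continuous on $\overline\Omega$. Set $p_c:=d+d/\alpha$. Then
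\[
\te^p_{p,n}(\mu)\sim\begin{cases}
\displaystyle\tq_{p,d}^p\,n^{-p/d}\int_\Omega\rho^{1-p/d}&\text{if }1\le p<p_c,\\[8pt]
\displaystyle\tq_{p,d}^p\,n^{-p/d}\,\frac{\log n}{d+\alpha}\int_{\partial\Omega}a^{1-p/d}\dd\HH^{d-1}&\text{if }p=p_c,\\[8pt]
\displaystyle\kappa_{p,d,\alpha}\,n^{-\frac{p+1+\alpha}{d+\alpha}}\int_{\partial\Omega}a^{\frac{d-1-p}{d+\alpha}}\dd\HH^{d-1}&\text{if }p>p_c,
\end{cases}
\]
where $\kappa_{p,d,\alpha}\in(0,\infty)$ depends on neither $\Omega$ nor $a$.
\end{theorem}

\subsection{The moment condition}
Theorem~\ref{thm:main} contains \eqref{eq:Q}, and we can follow the error across the threshold $p^*$. A measure $\mu$ is \emph{regularly varying of index $\theta$} if there are $\ell_n\to\infty$ and a nonzero measure $\nu$ on $\R^d\setminus\{0\}$, with $\nu(tA)=t^{-\theta}\nu(A)$, such that $n\int f(x/\ell_n)\dd\mu\to\int f\dd\nu\in\R$ for all bounded continuous $f$ vanishing near $0$.

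\begin{theorem}\label{thm:tails}\leavevmode
\begin{enumerate}
\item[(i)] Under the assumptions of \eqref{eq:Q}, $\lim n^{p/d}\te^p_{p,n}(\mu)=\tq_{p,d}^p\int\rho^{1-p/d}$.
\item[(ii)] Let $p<d$ and $\mu=\rho\dd x$, with $\rho(x)\sim g(x/|x|)|x|^{-d-p^*}$ as $|x|\to\infty$, where $g$ is positive and continuous. Then
\[
\te^p_{p,n}(\mu)\sim\tq_{p,d}^p\,n^{-p/d}\,\frac{\log n}{p^*}\int_{\mathbb S^{d-1}}g^{1-p/d}\dd\HH^{d-1}.
\]
\item[(iii)] Let $\mu$ be regularly varying of index $\theta$, with $0<\frac1p-\frac1\theta<\frac1d$. Then $n^{1/p}\ell_n^{-1}\te_{p,n}(\mu)$ has a positive finite limit, which depends only on $p$ and $\nu$.
\end{enumerate}
\end{theorem}

In (iii) the blow-ups are not locally finite, so we give a separate argument.

\subsection{Singular measures}
For singular measures, \eqref{eq:Q} gives only $\te_{p,n}=o(n^{-1/d})$.

\begin{theorem}\label{thm:sing}\leavevmode
\begin{enumerate}
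\item[(i)] Let $\mu=\rho\,\HH^k|_\Sigma$, where $\Sigma\subset\R^d$ is a compact $C^1$ submanifold of dimension $k>p$. Then $\lim n^{p/k}\te^p_{p,n}(\mu)=\tq_{p,k}^p\int_\Sigma\rho^{1-p/k}\dd\HH^k$.
\item[(ii)] Let $\mu=\sum_im_i(S_i)_\#\mu$, where $m_i>0$ and the $S_i$ are finitely many similarities with ratios $s_i\in(0,1)$. Suppose that the sets $S_i(\supp\mu)$ are disjoint, that some $\log m_i/\log m_j$ is irrational, and that $\sum_is_i^p>1$. Let $a\in(0,1)$ solve $\sum_is_i^pm_i^a=1$. Then $n^{1-a}\te^p_{p,n}(\mu)$ has a positive finite limit.
\end{enumerate}
\end{theorem}

\subsection{Related literature}
The closest work is \cite{Q}. Besides \eqref{eq:Q}, it establishes the limit for several uniform measures and, when $p<2$, for a large class of planar measures. For $p\ge d$ it finds the order of the error for certain densities bounded away from zero. Our results bear on its open questions (1), (3), (4) and (5).

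Bounds for compactly supported measures were proved in \cite{MM,Ch}. Seeger \cite{S} obtained the worst-case rates under moment assumptions, up to logarithms in critical cases, and Boedihardjo \cite{B} compared optimal and random empirical measures. On the line, where the quantile function solves the problem, much more is known \cite{XB,BJ}; see also \cite{GHMR} for the Gaussian. For \emph{random} empirical measures, Gaussian-type laws with $p\le d$ are treated in \cite{CGPT}.

Tangent laws are a weighted variant of the tangent measure distributions of fractal geometry \cite{MP,H}. Deducing the convergence of an optimal value from a local limit is the objective method of Aldous and Steele \cite{AS}. Other borrowed ideas are credited where they are used.

\subsection{Open questions}
The conjecture $q_{p,d}=\tq_{p,d}$ of \cite{Q} is neither used nor settled here. Like $\tq_{p,d}$, the constants $\kappa_{p,d}$ and $\kappa_{p,d,\alpha}$ are not known explicitly. We also do not know what replaces \eqref{eq:main} when $\mu$ has no tangent law or is not well connected.

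\subsection{Plan of the work}
Sections~\ref{sec:heur}--\ref{sec:prev} contain a heuristic, the notation, and the results we quote. Section~\ref{sec:conn} studies well-connected measures and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. The other theorems are proved in Sections~\ref{sec:large} and~\ref{sec:rest}.

\section{Heuristics}\label{sec:heur}

A cell near $x$ should have size $(n\rho(x))^{-1/d}$. This predicts the integral in \eqref{eq:Q}, but it makes sense only where $\rho$ is almost constant across a cell. For the Gaussian, that is the case in a ball of radius about $R=\sqrt{2\log n}$. When $p=d$, each unit of volume in this ball contributes equally, so $n\te^d_{d,n}$ is of order $R^d$.

When $p>d$, the largest cells dominate. They lie near the sphere of radius $R$, have size $1/R$, and number about $R^{2d-2}$. This suggests the order $R^{2d-2-p}$. Seen from one of these cells, the measure resembles $e^{y_1}\dd y$ rather than Lebesgue measure, which explains the new constant.

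The main difficulty is integrality. Solving the problem separately in many small regions leaves a fraction of a cell in each. For $p\ge d$, merging these remainders directly can cost at least as much as the whole solution. We will pass them from cell to cell along the network of Definition~\ref{def:wc}.

\section{Preliminaries}

The letters $C,c$ denote positive constants independent of $n$, and $A\asymp B$ means $cB\le A\le CB$. For a measure $\xi$ of integer mass, set
\[
\CC(\xi):=\min\Big\{\sum_i\int|x-y_i|^p\dd\sigma_i:\ y_i\in\R^d,\ \xi=\sum_i\sigma_i,\ \|\sigma_i\|=1\Big\}.
\]
Then $\CC(n\mu)=n\te^p_{p,n}(\mu)$. The functional $\CC$ is subadditive, and $\CC^{1/p}$ is $1$-Lipschitz for $W_p$.

For a Radon measure $\xi$ with $1\le\|\xi\|\le\infty$, let
\begin{gather*}
t_\xi(x,u):=\inf\{t:\xi(\overline B(x,t))\ge u\},\\
r_\xi(x)^p:=\int_0^1t_\xi(x,u)^p\dd u,\qquad w_\xi:=r_\xi^p\,\xi.
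\end{gather*}
Equivalently, $r_\xi$ is given by \eqref{eq:J} with $\xi$ in place of $n\mu$. In particular, $\|w_{n\mu}\|=nJ_n$. We write $\xi^x$ for the pushforward of $\xi$ by $y\mapsto(y-x)/r_\xi(x)$.

\begin{lemma}\label{lem:r}\leavevmode
\begin{enumerate}
\item[(i)] The function $r_\xi$ is $1$-Lipschitz, nonincreasing in $\xi$, and positive if $\xi$ has no atoms. Moreover, $\xi(\overline B(x,2r_\xi(x)))\ge1/2$.
\item[(ii)] If $\xi_j\to\xi$ vaguely and $\|\xi\|>1$, then $r_{\xi_j}\to r_\xi$ locally uniformly.
\item[(iii)] If $\xi$ has integer mass, then $\|w_\xi\|\le2^p\CC(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:J} and the inequalities of Minkowski and Markov. In (ii), the functions $t_{\xi_j}(x,\cdot)$ are eventually uniformly bounded on $(0,1)$, and they converge at the continuity points of $t_\xi(x,\cdot)$. This gives pointwise convergence, which is locally uniform by (i). For (iii), use $r_\xi(x)\le r_\xi(y_i)+|x-y_i|$ and $r_\xi(y_i)^p\le\int|x-y_i|^p\dd\sigma_i$.
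\end{proof}

\begin{lemma}\label{lem:tangent}
Let $\mu$ have tangent law $P$.
\begin{enumerate}
\item[(i)] For every $A>0$, the numbers $\pi_n(A,D):=P_n\{\xi:\min_{\overline B(0,A)}r_\xi\le1/D\}$ satisfy $\lim_{D\to\infty}\limsup_{n}\pi_n(A,D)=0$.
\item[(ii)] If $m\to\infty$ and $n/m\to t>1$, then the law of $r_n/r_m$ under $r_m^p\mu/J_m$ converges to the law of $r_{t\xi}(0)$ under $P$. In particular,
\[
J_n/J_m\to j(t):=\int r_{t\xi}(0)^p\dd P(\xi)\in(0,1].
\]
Moreover, $j(t)\to1$ as $t\downarrow1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\xi$ is the scenery of $m\mu$ at $x$, then $r_n(x)/r_m(x)=r_{(n/m)\xi}(0)\le1$. Apply Lemma~\ref{lem:r}(i),(ii) and the continuous mapping theorem. For the last claim, note that $r_{t\xi}(0)\to r_\xi(0)=1$ for $P$-a.e.\ $\xi$.
\end{proof}

\begin{remark}[Flat sceneries]\label{rmk:flat}
Set $b_k:=\frac k{k+p}\omega_k^{-p/k}$. If $\xi=c\,\HH^k$ on a $k$-plane, then $r_\xi^p=b_kc^{-p/k}$ on that plane. Let $P^{(k)}$ be the law of its randomly rotated scenery, which does not depend on $c$.

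Suppose that $\mu=\rho\dd x$ and that $\rho/\rho(x)$ is close to $1$ on $B(x,L(n\rho(x))^{-1/d})$, with $L$ large. By Lemma~\ref{lem:r}(ii), the number $(n\rho(x))^{p/d}r_n(x)^p$ is then close to $b_d$, and the scenery at $x$ is close to that of Lebesgue measure.
\end{remark}

\section{Previous results}\label{sec:prev}

In addition to the upper bound in \eqref{eq:Q} for purely singular measures, we use two results on empirical quantization.

\begin{theorem}[Quattrocchi, {\cite[Proposition~6.1, Theorem~1.7]{Q}}]\label{thm:Q}
For the uniform measure on $[0,1]^d$ and every $p\ge1$, we have $n^{1/d}\te_{p,n}\to\tq_{p,d}$. Under the assumptions of \eqref{eq:Q}, we have $\sup_nn^{1/d}\te_{p,n}(\mu)<\infty$.
\end{theorem}

\begin{theorem}[Seeger, {\cite[Theorem~1.1]{S}}]\label{thm:S}
Let $q<\infty$ and $0<\frac1p-\frac1q<\frac1d$. Then $\te_{p,n}(\mu)\le C_{p,q,d}\,n^{1/q-1/p}(\int|x|^q\dd\mu)^{1/q}$. Equivalently, every $\xi$ of integer mass satisfies $\CC(\xi)^{1/p}\le C_{p,q,d}(\int|x|^q\dd\xi)^{1/q}$.
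\end{theorem}

\section{Well-connected measures}\label{sec:conn}

\subsection{Rounding along a network}
The next lemma completes a partial solution that leaves a remainder $\lambda$. We bring $\lambda$ to the vertices of a graph and round it to integers. To move fractions one step at a time, we borrow some mass at each vertex and return it afterwards.

\begin{lemma}\label{lem:round}
Let $\lambda\le n\mu$ have integer mass and let $\Gamma$ be a finite connected graph with vertex set $\VV$. Then
\[
\CC(n\mu)^{1/p}\le\CC(n\mu-\lambda)^{1/p}+C_p\Big(c_n(\Gamma)+\int\big(\dist(x,\VV)+r_n(x)\big)^p\dd\lambda\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1 (a path).} We may assume that $\Gamma$ is a rooted tree. Go through the balls $\overline B(v,2r_n(v))$, $v\in\VV$, by increasing radius, and select each ball that is disjoint from those already selected. Every $v$ has a selected $v^*$ with $|v-v^*|\le4r_n(v)$, where $v^*=v$ if $v$ is selected. Since $r_n$ is $1$-Lipschitz, every $x$ is within $5\dist(x,\VV)+4r_n(x)$ of a selected vertex.

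If $v'$ is the parent of $v$, then $|v^*-v'^*|\le5|v-v'|+8r_n(v)$. So the selected vertices carry a tree whose edges $e$ satisfy $\sum|e|^p\le C_pc_n(\Gamma)$.

We order these vertices as in Sekanina's theorem \cite{Sek}. In a depth-first tour of the tree, list the vertices of even depth at their first visit and the others at their last visit. Consecutive entries are at most three steps apart in the tour, which uses each edge twice. The resulting list $v_1,\dots,v_N$ therefore satisfies
\begin{equation}\label{eq:path}
\sum_j|v_{j+1}-v_j|^p\le C_pc_n(\Gamma).
\end{equation}

\emph{Step 2 (three moves).} Let $B_j$ be the ball of $v_j$. Choose $\kappa_j\le1$ with $\kappa_jn\mu(B_j)=1/2$, and set $\tau_j:=\kappa_j(n\mu-\lambda)|_{B_j}$.

First, move $\tau_j+\kappa_j\lambda|_{B_j}$ to $v_j$, and move the rest of $\lambda$ to the nearest selected vertex. Now $v_j$ has received a mass $a_j+\|\tau_j\|\ge1/2$, of which $a_j$ comes from $\lambda$.

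Second, let $k_j:=\lfloor a_1+\dots+a_j\rfloor-\lfloor a_1+\dots+a_{j-1}\rfloor$. Transport the masses $(a_j+\|\tau_j\|)_j$ to $(k_j+\|\tau_j\|)_j$ monotonically in the index. The totals agree because $\|\lambda\|$ is an integer. The partial sums of the first sequence exceed those of the second by an amount in $[0,1)$, and they grow by at least $1/2$ at each index. Hence less than one unit of mass leaves each vertex, and it advances by at most two indices. By \eqref{eq:path}, this move costs at most $C_pc_n(\Gamma)$.

Third, send the mass $\|\tau_j\|$ from $v_j$ back to $\tau_j$.

We arrive at $n\mu-\lambda+\sum_jk_j\delta_{v_j}$, on which $\CC$ is at most $\CC(n\mu-\lambda)$. The $W_p$-length of each move is bounded by the last term of the statement.
\end{proof}

If $\mu$ is well connected and $\epsilon,M$ are as in Definition~\ref{def:wc}, we get, for large $n$,
\begin{equation}\label{eq:absorb}
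\CC(n\mu)^{1/p}\le\CC(n\mu-\lambda)^{1/p}+C_p\Big(\epsilon\,nJ_n+M^p\int r_n^p\dd\lambda\Big)^{1/p}.
\end{equation}
The choice $\lambda=n\mu$ and Lemma~\ref{lem:r}(iii) show that, for large $n$,
\begin{equation}\label{eq:order}
2^{-p}J_n\le\te^p_{p,n}(\mu)\le CJ_n.
\end{equation}

\subsection{Two criteria}

\begin{proposition}\label{prop:growth}
For a measure with a tangent law, condition {\rm(a)} of Theorem~\ref{thm:main} implies condition {\rm(b)}.
\end{proposition}

\begin{proof}
The sequence $J_n$ is nonincreasing and $J_{2n}/J_n\to j(2)$. Hence $\log J_n/\log n\to\log_2j(2)$, and (a) gives $j(2)>1/2$. So there is $a\in(0,1)$ such that
\begin{equation}\label{eq:potter}
J_m\le C(n/m)^aJ_n,\qquad1\le m\le n.
\end{equation}

Let $X_1,X_2,\dots$ be independent with law $\mu$, and set $D_m(x):=\min_{i\le m}|x-X_i|$. Then $D_m(x)$ has the law of $t_\mu(x,U)$, where $U$ has density $m(1-u)^{m-1}$ on $(0,1)$. The function $R(u):=\int t_\mu(x,u)^p\dd\mu(x)$ satisfies $\int_0^{1/i}R=J_i/i$. By \eqref{eq:potter}, we have $\int_0^uR\le Cmu^2J_m$ for $1/m\le u\le1$. Summing over intervals of length $1/m$ yields
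\begin{equation}\label{eq:tail}
\int_{k/m}^1R(u)\,m(1-u)^{m-1}\dd u\le Ce^{-k/2}J_m,\qquad k=0,\dots,m.
\end{equation}
In particular, $\E\int D_m^p\dd\mu\le CJ_m$.

Fix $K\ge1$ and set $N:=\lfloor n/K\rfloor$. Let $\Gamma$ be the on-line nearest-neighbor tree \cite{St}, which joins each of $X_2,\dots,X_N$ to its nearest predecessor. Then
\[
\E\,c_n(\Gamma)\le NJ_n+C\sum_{m<N}J_m\le CK^{a-1}nJ_n.
\]
Next, fix an integer $k\ge1$ and set $m:=\lfloor N/2k\rfloor$. For $u\le k/N$, Lemma~\ref{lem:r}(i) gives $t_\mu(x,u)\le2r_m(x)$. By \eqref{eq:tail} and \eqref{eq:potter},
\[
\E\int(D_N-Mr_n)_+^p\dd\mu\le CKe^{-k/2}J_n+\int(2r_m-Mr_n)_+^p\dd\mu.
\]
The last integral, divided by $J_m$, tends to $\int(2-Mr_{2kK\xi}(0))_+^p\dd P$. This limit vanishes as $M\to\infty$, and $J_m\le CkKJ_n$. Choosing $K$, then $k$, then $M$ large, we obtain the inequality of Definition~\ref{def:wc} in expectation, hence for some realization.
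\end{proof}

\begin{proposition}\label{prop:grid}
Let $d\ge2$ and $\mu=\rho\dd x$, and write $h:=(n\rho)^{-1/d}$. Suppose that for every $L$ there is $M$ such that, for all large $n$, there is a nonempty compact connected set $U\subset\{\rho>0\}$ with the following properties:
\begin{enumerate}
\item[(i)] $1/2\le\rho(y)/\rho(x)\le2$ whenever $x\in U$ and $|y-x|<Lh(x)$;
\item[(ii)] $\dist(\cdot,U)\le Mr_n$ holds $\mu$-a.e.
\end{enumerate}
Then $\mu$ is well connected.
\end{proposition}

\begin{proof}
Take a large integer $L$ and apply the hypothesis with $20L$. In this proof, constants depend only on $p$ and $d$. Vitali's lemma gives finitely many disjoint open balls $B(x_i,Lh_i)$, with $x_i\in U$ and $h_i=h(x_i)$, whose triples cover $U$. Join two centers when their triple balls meet. The graph is connected because $U$ is.

By (i), adjacent radii differ by a factor of at most $2$, so the degrees are bounded. Also, $r_n\asymp h_i$ on $B(x_i,12Lh_i)$. Subdivide each edge into $L$ equal parts. The new graph satisfies
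\[
c_n(\Gamma)\le CL\sum_ih_i^p\le CL^{1-d}\sum_iw_{n\mu}\big(B(x_i,Lh_i)\big)\le CL^{1-d}nJ_n.
\]
On $U$ we have $\dist(\cdot,\VV)\le CLr_n$. By (ii) and the Lipschitz property of $r_n$, it follows that $\dist(\cdot,\VV)\le CL(M+1)r_n$ holds $\mu$-a.e. Since $L^{1-d}\to0$, we are done.
\end{proof}

\section{Main theorem (Theorem~\ref{thm:main})}\label{sec:main}

We compare $\CC$ with a packing problem. In this problem, cells have bounded size relative to $r_\xi$ and may be slightly underweight, and mass may be left uncovered at a price. We first show that its value is determined by the tangent law. We then show that an optimal quantizer gives a good packing. The converse step comes from \eqref{eq:absorb}.

\subsection{A local packing problem}
Fix $\Lambda\ge1$, $\eta\in(0,1/4)$ and $D\ge1$, and let $\mathbb H:=\R^d\times(0,\infty)$. Choose a continuous $\chi\colon[0,1]\to[0,1]$ that equals $0$ on $[0,1-2\eta]$ and $1$ on $[1-\eta,1]$. Choose $\zeta\in C_c(\mathbb H;[0,1])$ that is radial in the first variable and equals $1$ on $\overline B(0,D)\times[1/D,D]$. Functions in $C_c(\mathbb H)$ are extended by zero to $\R^d\times\{0\}$.

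A \emph{packing} of $\xi$ is a finite family of \emph{cells} $(y_i,h_i,\sigma_i)$ with $(y_i,h_i)\in\mathbb H$, $\|\sigma_i\|\le1$ and $\sum_i\sigma_i\le\xi$. The \emph{core} and the \emph{gain} of a cell are
\[
\bar\sigma_i:=\zeta\Big(\frac{\cdot-y_i}{h_i},\frac{r_\xi}{h_i}\Big)\sigma_i,\qquad
g_i:=\chi(\|\bar\sigma_i\|)\int\big(\Lambda r_\xi(x)^p-|x-y_i|^p\big)\dd\bar\sigma_i.
\]
Let $G(\xi)\in[0,\Lambda\|w_\xi\|]$ be the supremum of $\sum_ig_i$ over all packings. We always discard the cells with $g_i\le0$, so that $\|\bar\sigma_i\|\ge1-2\eta$. We also remove from $\sigma_i$ the part on which its cutoff vanishes, which does not change $g_i$.

\begin{lemma}\label{lem:local}
If $\mu$ has tangent law $P$, then $\Lambda-G(n\mu)/(nJ_n)$ converges to a number $\gamma\ge0$ that depends on $\mu$ only through $P$.
\end{lemma}

\begin{proof}
We use the shifting technique of \cite{HM}, both in space and in scale.

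\emph{Step 1 (windows).} Let $\supp\zeta\subset B(0,H)\times(1/H,H)$, and fix $\epsilon>0$. For $K$ large, there is $\phi\in C_c(\mathbb H;[0,1])$ supported in $(1,K-1)^d\times(He^{-K},1/H)$ with
\[
K^{-d-1}\int\phi(y,h)\dd y\,\frac{\mathrm dh}h\ge1-\epsilon.
\]
For $(z,s)\in\mathbb H$, write $\phi_{z,s}(y,h):=\phi((y-z)/s,h/s)$. Let $G_{z,s}(\xi)$ be the supremum of $\sum_i\phi_{z,s}(y_i,h_i)g_i$ over all packings. The cells that contribute to this sum are concentrated on the tile
\[
T_{z,s}:=\{x\in z+(0,Ks)^d:\ e^{-K}s<r_\xi(x)<s\}.
\]
With $\mathrm d\mathfrak m:=(Ks)^{-d-1}\dd z\dd s$, we claim that
\begin{equation}\label{eq:shift}
(1-\epsilon)G(\xi)\le\int G_{z,s}(\xi)\dd\mathfrak m\le G(\xi).
\end{equation}
The first inequality holds because $\int\phi_{z,s}(y,h)\dd\mathfrak m\ge1-\epsilon$ for every $(y,h)$.

For the second, fix $(v,u)\in[0,1)^d\times[0,1)$. Consider the points $s=e^{K(j+u)}$, $z=Ks(k+v)$, with $j\in\Z$ and $k\in\Z^d$. Their tiles are disjoint, so the corresponding packings can be united. Hence the sum of $G_{z,s}(\xi)$ over these points is at most $G(\xi)$. Integrating in $(v,u)$ proves the claim.

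\emph{Step 2 (an average over sceneries).} Choose $\psi\in C_c(\mathbb H;[0,1])$ equal to $1$ on $[0,K]^d\times[e^{-K},1]$, and set
\[
w_{z,s}(\xi):=\int\psi_{z,s}(x,r_\xi(x))\dd w_\xi(x).
\]
Then $G_{z,s}\le\Lambda w_{z,s}$. If $G_{z,s}>0$, then $\xi(T_{z,s})\ge1/2$, and so $w_{z,s}\ge c_0s^p$ with $c_0:=e^{-Kp}/2$. Define the bounded function
\[
F(\xi):=\int\psi_{z,s}(0,1)\,\frac{G_{z,s}(\xi)}{\max\{w_{z,s}(\xi),c_0s^p\}}\dd\mathfrak m.
\]
The measure $\mathfrak m$ is invariant under $(z,s)\mapsto(x+rz,rs)$. The fraction is unchanged if $\xi$ is translated and dilated accordingly. Fubini's theorem thus gives
\[
\int G_{z,s}(\xi)\dd\mathfrak m=\int F(\xi^x)\dd w_\xi(x).
\]
Since $G$ is invariant under orthogonal maps, we can average \eqref{eq:shift} over the rotated copies of $n\mu$. We obtain
\begin{equation}\label{eq:F}
(1-\epsilon)\frac{G(n\mu)}{nJ_n}\le\int F\dd P_n\le\frac{G(n\mu)}{nJ_n}.
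\end{equation}

\emph{Step 3 (continuity).} Let $\xi_j\to\xi$ vaguely, with $\|\xi\|>1$, and fix $(z,s)$. By Lemma~\ref{lem:r}(ii), $w_{z,s}(\xi_j)\to w_{z,s}(\xi)$.

A cell that contributes to $G_{z,s}(\xi_j)$ has mass at least $1/2$ and lies in a fixed cube. So the number of such cells is bounded, and their parameters $(y_i,h_i)$ lie in a fixed compact set. Along a subsequence, almost optimal packings converge to a packing of $\xi$, and the gains converge too. Hence $\limsup G_{z,s}(\xi_j)\le G_{z,s}(\xi)$.

Conversely, any packing of $\xi$ can be approximated in total variation by one with $\sigma_i=f_i\xi$, where $0\le f_i\in C_c(\R^d)$, $\sum_if_i\le1$ and $\int f_i\dd\xi<1$. For large $j$, the measures $f_i\xi_j$ form a packing of $\xi_j$, and their gains converge. Hence $G_{z,s}(\xi_j)\to G_{z,s}(\xi)$.

By dominated convergence, $F$ is continuous on the open set $\{\|\xi\|>1\}$, so $\int F\dd P_n\to\int F\dd P$. Since $F$ does not depend on $\mu$ and $\epsilon$ is arbitrary, \eqref{eq:F} proves the lemma.
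\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
Let $\mu$ be well connected with tangent law $P$, and fix $\Lambda\ge1$ and $\epsilon>0$. For every sufficiently small $\eta$ there is $D$ such that
\[
\gamma\le\liminf_{n\to\infty}\te^p_{p,n}(\mu)/J_n+\epsilon.
\]
\end{lemma}

\begin{proof}
Let $(y_i,\sigma_i)_{i\le n}$ be optimal for $\CC:=\CC(n\mu)$, and set $h_i^p:=\int|x-y_i|^p\dd\sigma_i$. Then $r_n(y_i)\le h_i$. We measure sets of pairs $(i,x)$ by the \emph{weight} $r_n(x)^p\dd\sigma_i(x)$, whose total is $nJ_n$. Indices with $h_i=0$ carry no weight and are ignored.

Let $D\ge1+1/\eta$ and $B_i:=\overline B(y_i,h_i/\eta)$. Then $\sigma_i(B_i)\ge1-\eta$, and $r_n\le Dh_i$ on $B_i$. Call $i$ \emph{regular} if $r_n\ge h_i/D$ on $B_i$. In that case the cutoff of the cell $(y_i,h_i,\sigma_i)$ equals $1$ on $B_i$, so $g_i\ge\Lambda\int_{B_i}r_n^p\dd\sigma_i-h_i^p$. Consequently,
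\[
\Lambda nJ_n-G(n\mu)\le\CC+\Lambda\,\mathcal W,
\]
where $\mathcal W$ is the weight of the pairs for which $i$ is not regular or $x\notin B_i$.

Given $A,D_1\ge1$, each such pair is of one of four types.
\begin{enumerate}
\item $\max\{|x-y_i|,h_i\}>Ar_n(x)$. These pairs have weight at most $2A^{-p}\CC$.
\item The pair is not of type (1), and $r_n(x)\ge D_1h_i$. Then $y_i\in\overline B(x,Ar_n(x))$ and $r_n(y_i)\le r_n(x)/D_1$. The weight is at most $\pi_n(A,D_1)\,nJ_n$.
\item $r_n(x)<D_1h_i$ and $x\notin B_i$. The weight is at most $\eta D_1^p\CC$.
\item The pair is not of type (1), and $i$ is not regular. Then $r_n\le Ar_n(x)/D$ somewhere in $\overline B(x,2Ar_n(x)/\eta)$. The weight is at most $\pi_n(2A/\eta,D/A)\,nJ_n$.
\end{enumerate}
By \eqref{eq:order}, $\CC\le CnJ_n$. Using Lemma~\ref{lem:tangent}(i), choose $A$ large, then $D_1$ large, then any small $\eta$, and finally $D$ large. This gives $\Lambda\mathcal W\le\epsilon nJ_n$ for all large $n$.
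\end{proof}

\subsection{Upper bound and conclusion}
A packing of a slightly smaller multiple of $\mu$ leaves enough spare mass to fill its underweight cells.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:growth}, we may assume (b). Let $\mu'$ be any well-connected measure with tangent law $P$, and set $Q':=\liminf\te^p_{p,n}(\mu')/J_n(\mu')$. By \eqref{eq:order}, $Q'\in[2^{-p},\infty)$. It suffices to prove that
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}\te^p_{p,n}(\mu)/J_n(\mu)\le Q'.
\end{equation}
Indeed, the choice $\mu'=\mu$ gives the existence of the limit. Exchanging $\mu$ and $\mu'$ shows that the limit depends only on $P$.

Fix $\epsilon>0$, and let $M$ be given by Definition~\ref{def:wc} for $\mu$. Fix $\Lambda$. Lemma~\ref{lem:lower}, applied to $\mu'$, gives for every small $\eta$ a value of $D$ with $\gamma\le Q'+\epsilon$. By Lemma~\ref{lem:local}, the number $\gamma$ is the same for $\mu$.

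Set $m:=\lfloor(1-2\eta)n\rfloor$, and take an almost optimal packing of $m\mu$. Its gains are positive and $\chi\le1$, so
\begin{equation}\label{eq:pack}
\sum_i\int|x-y_i|^p\dd\bar\sigma_i+\Lambda\int r_m^p\dd\Big(m\mu-\sum_i\bar\sigma_i\Big)\le(\gamma+o(1))\,mJ_m.
\end{equation}
Since $m/n\le\|\bar\sigma_i\|\le1$, the measure $\lambda:=n\mu-\sum_i\bar\sigma_i/\|\bar\sigma_i\|$ is nonnegative. It has integer mass and satisfies $\lambda\le n\mu-\sum_i\bar\sigma_i$. From \eqref{eq:pack} and $r_n\le r_m$ we get
\begin{align*}
\CC(n\mu-\lambda)&\le(\gamma+o(1))\,nJ_m,\\
\int r_n^p\dd\lambda&\le\big(2\eta+\gamma/\Lambda+o(1)\big)\,nJ_m.
\end{align*}
Insert these bounds in \eqref{eq:absorb} and let $n\to\infty$, then $\eta\to0$. By Lemma~\ref{lem:tangent}(ii), $J_m/J_n\to1$ in this double limit. Hence
\[
\limsup_{n\to\infty}\frac{\te_{p,n}(\mu)}{J_n^{1/p}}\le(Q'+\epsilon)^{1/p}+C_p\Big(\epsilon+M^p\,\frac{Q'+\epsilon}\Lambda\Big)^{1/p}.
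\]
Letting $\Lambda\to\infty$ and then $\epsilon\to0$ proves \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:flat}
For $2\le k\le d$ and every $p\ge1$, we have $Q_p(P^{(k)})=\tq_{p,k}^p/b_k$.
\end{corollary}

\begin{proof}
Consider the uniform measure on $[0,1]^k\times\{0\}$. On its support, $n^{p/k}r_n^p\asymp1$, and this quantity tends to $b_k$ at the points of the open cube. So the tangent law is $P^{(k)}$ and $J_n\sim b_kn^{-p/k}$. The measure is well connected by Proposition~\ref{prop:grid}, applied in $\R^k$ with $U=[Ln^{-1/k},1-Ln^{-1/k}]^k$. By orthogonal projection, its error is the same in $\R^k$ and in $\R^d$. Now use Theorem~\ref{thm:Q}.
\end{proof}

\section{Asymptotic behavior for $p\ge d$ (Theorems~\ref{thm:gauss} and~\ref{thm:boundary})}\label{sec:large}

What remains is to check Proposition~\ref{prop:grid} and to evaluate $J_n$ by dominated convergence. The same computation identifies the tangent law.

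\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
\emph{Step 1 (rescaling).} For large $n$, define $T\sim\log n$ by $e^T=n\ell^d/Z$, where $\ell:=T^{1/\beta-1}$. The pushforward of $n\mu$ by $x\mapsto x/\ell$ is $\xi=e^u\dd x$, where
\[
u(x)=T\big(1-V(x/T)\big)=T\big(1-(1-s(x)/T)^\beta\big),\qquad s(x):=T-V(x)^{1/\beta}.
\]
We have $nJ_n=\ell^p\|w_\xi\|$, and the sceneries are unchanged. The function $s$ is Lipschitz, uniformly in $n$. With $\beta':=\min\{\beta,1\}$,
\begin{equation}\label{eq:u}
u\asymp s\ \text{ on }\{s\ge0\},\qquad u\le1-(1+|s|)^{\beta'}\ \text{ on }\{s\le0\}.
\end{equation}
Moreover, $|\nabla u|\le C$ on $\{|s|\le3T/4\}$, and $|u(x)-u(y)|\le CT|x-y|^{\beta'}$ on $\{s\ge0\}$. Use the first bound if $s(x)\le T/2$ and the second otherwise. For every $L$ and large $n$, we find
\begin{equation}\label{eq:osc}
|u(y)-u(x)|\le C_Le^{-cs(x)}\quad\text{if }s(x)\ge0\text{ and }|y-x|\le Le^{-u(x)/d}.
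\end{equation}
This bounds $r_\xi$ where $s$ exceeds a constant. Together with the Lipschitz property of $r_\xi$, it gives
\begin{equation}\label{eq:rup}
r_\xi\le Ce^{-u/d}\ \text{ on }\{s\ge0\},\qquad r_\xi\le C(1+|s|)\ \text{ on }\{s\le0\}.
\end{equation}

\emph{Step 2 (connectivity).} The set $U:=\{s\ge s_0\}$ is compact and star-shaped. By \eqref{eq:osc}, it satisfies (i) of Proposition~\ref{prop:grid}, in the rescaled variables, if $s_0=s_0(L)$ is large.

Let $s(x)\le s_0$. By \eqref{eq:u}, the ball about $x$ of radius $c_L(1+|s(x)|)$ has $\xi$-mass less than $1/2$ if $c_L$ is small. Hence $2r_\xi(x)\ge c_L(1+|s(x)|)$. Since $\dist(x,U)\le C(s_0-s(x))$, condition (ii) holds too. So $\mu$ is well connected.

\emph{Step 3 ($p=d$).} Let $\Sigma:=\{V=1\}$, and write $x=(T-s)\sigma$ with $\sigma\in\Sigma$. Then
\[
\mathrm dx=(T-s)^{d-1}\frac\beta{|\nabla V(\sigma)|}\dd s\dd\HH^{d-1}(\sigma).
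\]
By \eqref{eq:u} and \eqref{eq:rup}, $w_\xi(\{s\le0\})=O(T^{d-1})$. On $\{s\ge0\}=T\{V\le1\}$, the density $e^ur_\xi^d$ of $w_\xi$ is bounded.

Fix $z$ with $V(z)<1$. By \eqref{eq:osc} and Remark~\ref{rmk:flat}, this density at $Tz$ tends to $b_d$, and the scenery at $Tz$ becomes flat. Hence the tangent law is $P^{(d)}$, and
\[
nJ_n\sim b_d(\ell T)^d|\{V\le1\}|\sim b_d|\{V\le\log n\}|.
\]
Theorem~\ref{thm:main} and Corollary~\ref{cor:flat} give the claim.

\emph{Step 4 ($p>d$).} Let $\Xi:=e^{y_1}\dd y$ and $R(t):=r_\Xi(te_1)$. By Rademacher's theorem and homogeneity, $V$ is differentiable at a.e.\ $\sigma\in\Sigma$, with $g:=|\nabla V(\sigma)|\asymp1$. For such $\sigma$ and fixed $s\in\R$,
\[
u\big((T-s)\sigma+y\big)\to\beta s-\nabla V(\sigma)\cdot y
\]
locally uniformly in $y$. After a rotation and a dilation by $g$, the limiting measure is $e^{t+y_1}\dd y$, with $t:=\beta s-d\log g$. Thus $r_\xi((T-s)\sigma)\to R(t)/g$, and the scenery converges to a rotation of $\Xi^{te_1}$.

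In the variables $(s,\sigma)$, the density of $T^{1-d}w_\xi$ is at most $Ce^{-cs}$ for $s\ge0$, because $p>d$. For $s\le0$ it is at most $C(1+|s|)^{p+d-1}e^{-|s|^{\beta'}}$. By dominated convergence, $T^{1-d}w_\xi$ converges in total variation to
\[
e^{\beta s}\frac{R(t)^p}{g^p}\,\frac\beta g\dd s\dd\HH^{d-1}(\sigma)=e^tR(t)^p\dd t\ \,g^{d-1-p}\dd\HH^{d-1}(\sigma).
\]
This is a product measure in $(t,\sigma)$. So $\mu$ has a tangent law $P$, namely the law of the randomly rotated $\Xi^{te_1}$ when $t$ has density proportional to $e^tR(t)^p$. This law does not depend on $V$.

Set $\kappa_{p,d}:=Q_p(P)\int_\R e^tR(t)^p\dd t$. Theorem~\ref{thm:main} gives
\[
n\te^p_{p,n}(\mu)\sim\kappa_{p,d}\,\ell^pT^{d-1}\int_\Sigma g^{d-1-p}\dd\HH^{d-1}=\kappa_{p,d}\int_{\{V=T\}}|\nabla V|^{d-1-p}\dd\HH^{d-1}.
\]
The right-hand side is a constant times a power of $T$, and $T\sim\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
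Set $\ell:=n^{-1/(d+\alpha)}$ and $s:=\dist(\cdot,\partial\Omega)/\ell$, so that $n\rho=a\ell^{-d}s^\alpha$ in $\Omega$. For every $L$, the ratio $\rho/\rho(x)$ tends to $1$ on $B(x,L(n\rho(x))^{-1/d})$ as $s(x)\to\infty$, uniformly in $n$. This gives $r_n\asymp\ell s^{-\alpha/d}$ for large $s$. For bounded $s$, the Lipschitz property gives $r_n\le C\ell$, and the bound $n\rho\le C\ell^{-d}$ nearby gives $r_n\ge c\ell$. Hence
\begin{equation}\label{eq:rb}
r_n\asymp\ell(1+s)^{-\alpha/d}\quad\text{in }\Omega.
\end{equation}
For fixed $s_0$ and large $n$, the set $U:=\Omega\cap\{s\ge s_0\}$ is connected and lies within $s_0\ell$ of every point of $\Omega$. By Proposition~\ref{prop:grid}, $\mu$ is well connected.

If $p<p_c$, then $n^{p/d}r_n^p\rho\le C\rho^{1-p/d}$, and this bound is integrable. By Remark~\ref{rmk:flat} and dominated convergence, the tangent law is $P^{(d)}$ and $n^{p/d}J_n\to b_d\int_\Omega\rho^{1-p/d}$.

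If $p=p_c$, each layer $\{s\le s_0\}$ contributes $O(n^{-p/d})$ to $J_n$, while
\[
\int_{\Omega\cap\{s\ge s_0\}}\rho^{1-p/d}\sim\log(1/\ell)\int_{\partial\Omega}a^{1-p/d}\dd\HH^{d-1}.
\]
Let $s_0$ be large and use Remark~\ref{rmk:flat}. The tangent law is again $P^{(d)}$, and $n^{p/d}J_n$ is equivalent to $b_d$ times the right-hand side. In both cases, Corollary~\ref{cor:flat} concludes the proof.

Let $p>p_c$, and use normal coordinates $(s,\sigma)$ in a fixed collar of $\partial\Omega$. The complement of the collar contributes $O(n^{1-p/d})=o(\ell^{p-d+1})$ to $nJ_n$. Let $\Xi:=(y_1)_+^\alpha\dd y$, $R(t):=r_\Xi(te_1)$, $g:=a(\sigma)^{1/(d+\alpha)}$ and $t:=gs$. For fixed $(s,\sigma)$, we have $r_n/\ell\to R(t)/g$, and the scenery tends to a rotation of $\Xi^{te_1}$.

By \eqref{eq:rb}, the density of $\ell^{d-1-p}w_{n\mu}$ in the variables $(s,\sigma)$ is at most $C(1+s)^{\alpha(1-p/d)}$, which is integrable. So this measure converges in total variation to
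\[
t^\alpha R(t)^p\dd t\ \,g^{d-1-p}\dd\HH^{d-1}(\sigma).
\]
As in the previous proof, $\mu$ has a tangent law $P$ that depends only on $p,d,\alpha$. The claim follows with $\kappa_{p,d,\alpha}:=Q_p(P)\int_0^\infty t^\alpha R(t)^p\dd t$.
\end{proof}

\section{Tails and singular measures (Theorems~\ref{thm:tails} and~\ref{thm:sing})}\label{sec:rest}

Whenever Theorem~\ref{thm:main} is used in this section, condition (a) follows at once from the asymptotics of $J_n$.

\subsection{Flat tangent laws}

\begin{proof}[Proof of Theorem~\ref{thm:tails}(i) and Theorem~\ref{thm:sing}(i)]
In the first case, set $k:=d$. We may assume $\rho\ne0$, by the upper bound in \eqref{eq:Q}.

By differentiation of measures, for $\rho\HH^k$-a.e.\ $x$ the dilation of $n\mu$ by $n^{1/k}$ about $x$ converges vaguely to $\rho(x)\HH^k$ on the tangent plane. At such points the scenery becomes flat, and $n^{p/k}r_n(x)^p\to b_k\rho(x)^{-p/k}$. For $\mu^s$-a.e.\ $x$, we have $\mu(B(x,t))/t^d\to\infty$ as $t\to0$, and so $n^{1/d}r_n(x)\to0$.

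It suffices to show that $n^{p/k}r_n^p$ is uniformly $\mu$-integrable. Then the tangent law is $P^{(k)}$, we have $n^{p/k}J_n\to b_k\int\rho^{1-p/k}\dd\HH^k$, and Corollary~\ref{cor:flat} applies.

In the first case, choose $p'\in(p,d)$ with $(p')^*<\theta$. The function $r_n$ does not decrease when $p$ is replaced by $p'$ in its definition. Lemma~\ref{lem:r}(iii) and Theorem~\ref{thm:Q} give $\int r_n^{p'}\dd\mu\le Cn^{-p'/d}$, which is enough.

In the second case, $r_n\le\diam\Sigma$ on $\Sigma$. For $t\le\diam\Sigma$, cover $\Sigma$ by $Ct^{-k}$ sets of diameter at most $t$. Each set that meets $\{r_n>t\}$ has $\mu$-measure less than $1/n$. Thus $\mu(\{r_n>t\})\le C/(nt^k)$. So $n^{1/k}r_n$ is bounded in weak $L^k(\mu)$, and $k>p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}(ii)]
Let $\ell:=n^{1/p^*}$ and fix a large $A$. By the covering argument just given, $B(0,A)$ contributes $O(n^{-p/d})$ to $J_n$. The region $\{|x|>\ell/A\}$ also contributes $O(\ell^{p-p^*})=O(n^{-p/d})$, because $r_n(x)\le2|x|$ there for large $n$.

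In the remaining annulus, $(n\rho(x))^{-1/d}\le CA^{-p^*/d}|x|$. So Remark~\ref{rmk:flat} applies there, with an error that vanishes uniformly as $A\to\infty$. Finally,
\[
\int_{A\le|x|\le\ell/A}\rho^{1-p/d}\sim\log\ell\int_{\mathbb S^{d-1}}g^{1-p/d}\dd\HH^{d-1}.
\]
Hence the tangent law is $P^{(d)}$, and $n^{p/d}J_n$ is equivalent to $b_d$ times this quantity. Apply Corollary~\ref{cor:flat}.
\end{proof}

\subsection{Heavy tails}
After rescaling, almost all of the mass sits near the origin. We treat a small ball as a reservoir, in the spirit of \cite{FG}.

\begin{proof}[Proof of Theorem~\ref{thm:tails}(iii)]
Let $\xi_n$ be the pushforward of $n\mu$ by $x\mapsto x/\ell_n$. We must find the limit of $\CC(\xi_n)=n\ell_n^{-p}\te^p_{p,n}(\mu)$. Choose $q>\theta$ with $\frac1p-\frac1q<\frac1d$. By Karamata's theorem \cite[Section~1.6]{BGT}, for every $t>0$,
\begin{equation}\label{eq:kar}
\begin{split}
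\limsup_n\int\min\{|x|,t\}^q\dd\xi_n&\le Ct^{q-\theta},\\
\limsup_n\int_{\{|x|>t\}}|x|^p\dd\xi_n&\le Ct^{p-\theta}.
\end{split}
\end{equation}

For $\epsilon\in(0,1)$, let $\CC_\epsilon(\xi)$ be the infimum of $\CC(\xi|_{\{|x|>\epsilon\}}+\tau)$ over the finite measures $\tau$ on $\overline B(0,\epsilon)$ that make the total mass an integer. Clearly $\CC_\epsilon(\xi_n)\le\CC(\xi_n)$.

By homogeneity, $\nu$ charges no sphere centered at $0$. Together with \eqref{eq:kar}, this gives
\[
W_p\big(\xi_n|_{\{|x|>\epsilon\}}+a_n\delta_0,\ \nu|_{\{|x|>\epsilon\}}+\delta_0\big)\to0
\]
for suitable $a_n\to1$. Adding copies of $\delta_0$ to $\tau$ does not increase $\CC$. Therefore $\CC_\epsilon(\xi_n)\to\CC_\epsilon(\nu)<\infty$.

For the upper bound, take a decomposition $(y_i,\sigma_i)$ of some $\xi_n|_{\{|x|>\epsilon\}}+\tau$ with cost $S\le\CC_\epsilon(\xi_n)+1/n$. Keep the cells with $|y_i|>\sqrt\epsilon$. They take a mass of at most $S/(\sqrt\epsilon-\epsilon)^p$ from $\tau$. Since $\xi_n(\overline B(0,\epsilon))\to\infty$, for large $n$ we can replace this mass by a part of $\xi_n|_{\overline B(0,\epsilon)}$. Distances grow by a factor of at most $\kappa:=(\sqrt\epsilon+\epsilon)/(\sqrt\epsilon-\epsilon)$.

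Project the unused part of $\xi_n$, which has integer mass, onto $\overline B(0,\sqrt\epsilon)$. This costs no more than the discarded cells did. Quantize the projected measure by Theorem~\ref{thm:S}. The triangle inequality and \eqref{eq:kar} yield
\begin{align*}
\CC_\epsilon(\nu)^{1/p}\le\liminf_n\CC(\xi_n)^{1/p}&\le\limsup_n\CC(\xi_n)^{1/p}\\
&\le\kappa\,\CC_\epsilon(\nu)^{1/p}+C\epsilon^{(q-\theta)/(2q)}.
\end{align*}
Letting $\epsilon\to0$, we find $\lim_n\CC(\xi_n)=\lim_{\epsilon\to0}\CC_\epsilon(\nu)<\infty$.

Since $\nu$ has no atoms, the functions $r_{\xi_n}$ are eventually bounded away from zero on the annulus $\{1\le|x|\le2\}$. This annulus has positive $\nu$-measure, so the limit is positive by Lemma~\ref{lem:r}(iii).
\end{proof}

\subsection{Self-similar measures}
Here the tangent law comes from the renewal theorem, which was applied to classical quantization in \cite{P}.

\begin{proof}[Proof of Theorem~\ref{thm:sing}(ii)]
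Let $K:=\supp\mu$. The sets $S_i(K)$ are at positive distance from one another. Hence, for $x\in K$ and $r\le\diam K$, the mass of $B(x,r)$ is comparable to that of a cylinder set of diameter $\asymp r$ containing $x$. It follows that
\[
c\epsilon^C\le\frac{\mu(B(x,\epsilon r))}{\mu(B(x,r))}\le C\epsilon^c,\qquad0<\epsilon\le1.
\]
In particular, $r_n\to0$ uniformly on $K$. Every scenery has mass at most $1$ in $B(0,1)$ and at least $1/2$ in $\overline B(0,2)$. The displayed bounds then show that the sceneries form a vaguely precompact set. They also show that every limit of sceneries as $n\to\infty$ has no atoms and infinite mass.

Let $0\le f\in C_c(\R^d)$, and let $F(\xi)$ be the average of $\exp(-\int f\circ O\dd\xi)$ over orthogonal maps $O$. For real $t>1$, set
\[
Y_f(t):=\int F\big((t\mu)^x\big)\dd w_{t\mu}(x).
\]
This function is continuous. For large $t$ and $x\in S_i(K)$, both $r_{t\mu}(x)$ and $F((t\mu)^x)$ depend only on $t\mu|_{S_i(K)}=(S_i)_\#(m_it\mu)$. Therefore
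\[
Y_f(t)=\sum_is_i^pY_f(m_it)\qquad\text{for large }t.
\]
Thus, for large $u$, the function $z_f(u):=e^{-au}Y_f(e^u)$ satisfies a renewal equation with probabilities $s_i^pm_i^a$ and steps $\log(1/m_i)$. The step distribution is nonarithmetic. By the key renewal theorem \cite[Section~XI.1]{F}, $z_f(u)$ has a finite limit as $u\to\infty$.

For $f=0$ the limit is positive, since the renewal equation preserves a lower bound that holds on a long enough interval. As $Y_0(n)=nJ_n$, we get $J_n\sim cn^{a-1}$. Moreover, the Laplace functionals $Y_f(n)/Y_0(n)$ of the tight sequence $P_n$ converge. So $\mu$ has a tangent law, and Theorem~\ref{thm:main}(a) applies.
\end{proof}

\end{document}
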